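\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Exact counting statistics and a dynamical phase transition\\ in the hard rod gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transport of an arbitrary conserved charge across a point in the one-dimensional hard-rod gas, for inhomogeneous initial states that are Poisson in point-particle coordinates. From the microscopic dynamics we derive an exact finite-time generating function and prove its large-deviation asymptotics, including the prefactor. For the particle current, this proves the rate function that Mondal, Mukherjee and Kundu recently obtained from ballistic macroscopic fluctuation theory. We then establish two further results. (i) In thermal equilibrium the rate function is non-convex precisely above a critical packing fraction $\eta_c\approx0.976$, for which we give an explicit formula. Above $\eta_c$ the cumulant generating function has exactly one pair of first-order dynamical phase transitions, which end at critical points with exponent $1/3$. (ii) The flow equation of ballistic fluctuation theory, proposed as an exact description of counting statistics in integrable systems, is correct for hard rods through third order but fails at fourth order. We obtain its error in closed form for a general charge and generalized Gibbs state. Finally, a linearized calculation traces the excess current variance of the correlated Brownian model of hard rods to a single omitted covariance.
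\end{abstract}

\tableofcontents

\section{Introduction}

How much of a conserved quantity passes a given point in a given time is among the most basic questions about a many-body system. Hydrodynamics predicts the mean. The full counting statistics, which includes the rare values, depends on finer features of the dynamics and is a demanding test for any theory of macroscopic fluctuations.

For integrable systems the mean is given by generalized hydrodynamics \cite{CDY,BCDF}, and two theories address the fluctuations. Ballistic fluctuation theory (BFT) \cite{DM} obtains the scaled cumulant generating function (SCGF) of a stationary state by integrating a flow equation on the space of generalized Gibbs ensembles. Its form for integrable models was put forward as an exact result in \cite{MBHD} and remains in use \cite{NKT}. Ballistic macroscopic fluctuation theory (BMFT) \cite{DPSY} gives each initial profile its thermodynamic weight and evolves it by the Euler equations. It also applies to inhomogeneous states, and it has been argued to reduce to BFT in stationary ones \cite{DPSY}.

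The hard-rod gas is a natural place to test these theories, because it can be mapped onto free particles \cite{Jepsen,LPS,FFGS}. Kethepalli et al.\ \cite{KUSD} used such a mapping to write the BMFT saddle-point equations for a general charge. Saha et al.\ \cite{Saha} found the large deviations of tracers. Jangid et al.\ \cite{Jangid} expressed the particle-current SCGF of Brownian rods, which coincides with that of ballistic rods, as a saddle point in two variables; see also \cite{Grabsch}. Most recently, Mondal, Mukherjee and Kundu \cite{MMK} derived within BMFT an explicit rate function for the particle current in factorized inhomogeneous states. They also gave a microscopic formula at fixed particle number, and found that fluctuating hydrodynamics based on correlated Brownian quasiparticles (CBFHD) \cite{FO,Chahal} disagrees with their simulations.

These results for the current rest on saddle-point arguments, and they leave three questions open. Can the large-time statistics be proved for every charge, together with a rule for choosing among several saddle points? Is the rate function convex, as one assumes when recovering it by a Legendre transform? Does the answer agree with the flow equation?

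In this work we answer all three. An exact finite-time formula, Eq.~\eqref{exact}, gives the sharp asymptotics \eqref{sharp} and shows that the SCGF is the global maximum of an explicit function of one variable. The rate function need not be convex, even in thermal equilibrium, and we determine the complete phase diagram of the thermal particle current. The flow equation misses a fourth-order term, given in Eq.~\eqref{flowerror}. To our knowledge, neither the transition nor this failure has been noted before.

Dynamical phase transitions are known in other settings. In diffusive channels they are accompanied by phase coexistence in time, which keeps the rate function convex \cite{BKL}. Non-convex rate functions occur for the charge current of single-file particles that carry an internal label \cite{Krajnik}. Within BFT, singularities were predicted when the velocity of a sound mode vanishes \cite{DM}. The transition found here concerns the particle current of identical Maxwellian rods at rest.

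The paper is organized as follows. (i) Sec.~\ref{sec:model} defines the model and the currents. (ii) Sec.~\ref{sec:exact} derives the exact statistics and their large-time form. (iii) Sec.~\ref{sec:dpt} establishes the phase transition. (iv) Sec.~\ref{sec:hydro} compares the exact results with BFT and CBFHD, and Sec.~\ref{sec:concl} concludes. The longer parts of the proofs are in the appendices.

\section{Hard rods system and integrated currents}\label{sec:model}

We consider rods of unit mass and length $a>0$ on the infinite line, which exchange velocities when they collide. They are built from free point particles, or \emph{lines}, $t\mapsto x+vt$. At time $t$, let $x_j(t)$ be the positions of the lines in increasing order, with the labels fixed by $x_{-1}(0)<0\le x_0(0)$ and continuity in time. Rod $j$ has its centre at
\begin{equation}\label{map}
X_j(t)=x_j(t)+\left(j+\tfrac12\right)a,
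\end{equation}
and carries the velocity $V_j(t)$ of the line of rank $j$. Labels that are absent are placed at $\pm\infty$.

Let $T$ be the observation time. The initial data $(x,v)$ form a Poisson process $\Pi$ of intensity $\phi(x/T,v)\,dx\,dv$. This is the thermodynamic limit of the factorized states of \cite{MMK}, with the length scale of the profile proportional to $T$. We assume that $\phi(\xi,v)$ is continuous in $\xi$ for $\xi\ne0$, so that domain walls are allowed, and that $0<\phi(\xi,v)\le\bar g(v)$ with $\int(1+|v|)\bar g\,dv<\infty$.

Every function $\psi(v)$ defines a conserved charge $\sum_j\psi(V_j)$. Its integrated current $Q_\psi$ is the change, between times $0$ and $T$, of the charge carried by the rods with $X_j>0$. Only finitely many lines change side, and $Q_\psi$ is the signed sum of $\psi(v)$ over them. We write $Q$ for the particle current, $\psi=1$. We call $\psi$ \emph{admissible} if
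\begin{equation}\label{adm}
\mathcal M=\int dv\,(1+|v|)\,\bar g(v)\,e^{|\psi(v)|}<\infty ,
\end{equation}
and we study
\begin{equation}
Z_n=\big\langle e^{Q_\psi}\,\mathbf 1\{Q=n\}\big\rangle,\qquad
F[\psi]=\lim_{T\to\infty}\frac1T\ln\big\langle e^{Q_\psi}\big\rangle .
\end{equation}
The counting fields are absorbed into $\psi$. For example, $\psi=\lambda_0+\lambda_1v+\lambda_2v^2/2$ generates the joint statistics of particle, momentum and energy transport, and $\psi=0$ gives $Z_n=\mathrm{Prob}(Q=n)$.

\section{Integrated-current statistics from the microscopic dynamics}\label{sec:exact}

\subsection{Generating function for point particles}

Consider the space-time segment from $(0,0)$ to $(uT,T)$. The net charge carried across it by the lines is
\begin{equation}\label{Ndef}
N_\psi(u)=\sum_{(x,v)\in\Pi}\psi(v)\big[\mathbf 1\{x+vT>uT\}-\mathbf 1\{x\ge0\}\big],
\end{equation}
and we write $N(u)$ when $\psi=1$. The lines crossing to the right and those crossing to the left form independent Poisson processes. Their weighted intensities per unit time are
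\begin{equation}\label{AB}
A(u)=\int_u^\infty\! dv\,e^{\psi(v)}\!\int_{u-v}^0\!d\xi\,\phi(\xi,v),\qquad
B(u)=\int_{-\infty}^u\! dv\,e^{-\psi(v)}\!\int_0^{u-v}\!d\xi\,\phi(\xi,v).
\end{equation}
Let $A_0,B_0$ be these functions at $\psi=0$, and put $C=A_0+B_0$. The derivatives
\begin{equation}\label{ABprime}
A'(u)=-\int_u^\infty dv\,e^{\psi(v)}\phi(u-v,v),\qquad
B'(u)=\int_{-\infty}^u dv\,e^{-\psi(v)}\phi(u-v,v)
\end{equation}
are continuous by dominated convergence. Summing over the numbers of right and left crossings gives
\begin{equation}\label{K}
K_n(u)\equiv\big\langle e^{N_\psi(u)}\mathbf 1\{N(u)=n\}\big\rangle
=e^{-TC}\left(\frac AB\right)^{n/2}I_n\big(2T\sqrt{AB}\big),
\end{equation}
where $I_n$ is the modified Bessel function.

\subsection{Distribution for hard rods at finite time}

At time $T$ the lines strictly to the right of $uT$ are those of rank $j\ge-N(u)$. Put $u_\pm=(n\pm\frac12)a/T$. By Eq.~\eqref{map}, $Q=n$ holds exactly when
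\begin{equation}\label{event}
x_{-n}(T)>u_-T\quad\text{and}\quad x_{-n-1}(T)\le u_+T .
\end{equation}
On this event, $Q_\psi=N_\psi(u)$ for any $u$ with $N(u)=n$. We split the event according to the position of the line of rank $-n-1$. Conditioning on a line in this way is familiar from tagged-particle calculations \cite{Jepsen,HSD,MMK}.

(i) If $x_{-n-1}(T)\le u_-T$, the event is simply $N(u_-)=n$. It contributes $K_n(u_-)$ to $Z_n$.

(ii) Otherwise there is a unique line whose final position $uT$ satisfies $u\in(u_-,u_+]$ and $N(u)=n$. Conversely, the existence of such a line implies \eqref{event}. We sum over this line with the Mecke formula \cite{LP}. It states that, for a Poisson process of intensity $\mu$ and a function $R\ge0$,
\[
\Big\langle\sum_{\omega\in\Pi}R(\omega,\Pi\setminus\{\omega\})\Big\rangle=\int\mu(d\omega)\,\langle R(\omega,\Pi)\rangle .
\]
The selected line has intensity $T\phi(u-v,v)\,du\,dv$. If $v>u$, it started on the left and does not contribute to \eqref{Ndef}, so the other lines give $K_n(u)$. If $v<u$, it contributes $-1$ to $N$ and $-\psi(v)$ to $N_\psi$, so the weight is $e^{-\psi(v)}K_{n+1}(u)$.

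Adding the two cases and using Eq.~\eqref{ABprime}, we obtain, for every $T>0$, every integer $n$ and every admissible $\psi$,
\begin{equation}\label{exact}
\boxed{\;Z_n=K_n(u_-)+T\int_{u_-}^{u_+}du\,\big[B'(u)K_{n+1}(u)-A_0'(u)K_n(u)\big].\;}
\end{equation}

\subsection{Large deviations and prefactor}

For real $q$, evaluate $A,B,C$ at $u=aq$ and define
\begin{equation}\label{G}
G_\psi(q)=\min_{k}\big[Ae^k+Be^{-k}-C-kq\big]=\Sigma-C-kq,
\end{equation}
where, in the last expression and below,
\begin{equation}\label{kq}
\Sigma=\sqrt{q^2+4AB},\qquad e^k=\frac{q+\Sigma}{2A}.
\end{equation}
We show in Appendix~\ref{app:asym} that, as $T\to\infty$ and uniformly for $q=n/T$ in bounded sets,
\begin{equation}\label{sharp}
Z_n=\frac{e^{TG_\psi(q)}}{\sqrt{2\pi T\Sigma}}
\left[\cosh\frac{ap}2+\frac Mp\sinh\frac{ap}2\right]\big(1+o(1)\big).
\end{equation}
Here
\[
p=C'-A'e^k-B'e^{-k},\qquad M=B'e^{-k}-A'e^k+B_0'-A_0',
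\]
and the bracket is extended by continuity to $p=0$. We also show there that
\begin{equation}\label{tail}
Z_n\le(1+2a\mathcal M)\,e^{bT-|n|},\qquad G_\psi(q)\le b-|q|,
\end{equation}
with $b$ depending only on $a$ and $\mathcal M$. Since $G_\psi$ is continuous, summing over $n$ proves that the SCGF exists and equals
\begin{equation}\label{F}
\boxed{\;F[\psi]=\max_{q\in\mathbb R}G_\psi(q).\;}
\end{equation}

At $\psi=0$, Eqs.~\eqref{sharp} and \eqref{tail} prove that $Q/T$ obeys a large-deviation principle with rate function $H=-G_0$. This is the BMFT rate function of \cite{MMK}. For constant $\psi=\lambda$ one has $G_\lambda(q)=\lambda q-H(q)$, and in homogeneous states the stationarity conditions in $q$ and $k$ are those of \cite{Jangid}. Equation~\eqref{F} specifies which of their solutions is realized.

The distribution of other currents follows as well. Suppose that $\lambda\cdot h$ is admissible for all $\lambda\in\mathbb R^d$, where $h=(h_1,\dots,h_d)$. Then $G_{\lambda\cdot h}(q)$ is smooth in $\lambda$. By the G\"artner--Ellis theorem, $Q_h/T$ conditioned on $Q=n$, with $n/T\to q$, obeys a large-deviation principle with rate $\sup_\lambda[\lambda\cdot j-G_{\lambda\cdot h}(q)]-H(q)$.

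\medskip\noindent
{\bf Remark:} For $\phi=\phi(v)$, our initial state is the stationary generalized Gibbs state conditioned on no rod covering the origin. For bounded $\psi$ this conditioning does not affect $F$ or $H$. Indeed, a state with a rod on the origin is obtained from ours by adding a line at $x=0$ and moving the observation point by less than $a$. The move changes the set of counted rods by at most one at either time. The added line changes $N(u)$ by at most one, and hence $Q$ by at most one, because $Q\ge n$ is equivalent to $N(u_-)\ge n$. The sets of original lines counted at time $T$, before and after the change, are nested. Thus $Q_\psi$ changes by at most a constant times $\sup|\psi|$.

\section{Dynamical phase transition in thermal equilibrium}\label{sec:dpt}

We now take $\phi=\phi_0\,g(v)$ with $g(v)=e^{-v^2/2}/\sqrt{2\pi}$, so that the thermal velocity is the unit of velocity. The rod density is $\varrho=\phi_0/(1+a\phi_0)$. We use the packing fraction $\eta=a\varrho$ and the parameter
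\[
\epsilon=\frac1{a\phi_0}=\frac{1-\eta}{\eta}.
\]

\subsection{Rate function and critical density}

Define
\begin{equation}
m(u)=\int_u^\infty g(v)\,dv,\qquad \sA=g(u)-u\,m(u),\qquad \sB=\sA+u .
\end{equation}
Then $A_0=\phi_0\sA$ and $B_0=\phi_0\sB$. Equation~\eqref{G} gives $H(q)=\phi_0\cH(aq)$ with
\begin{equation}\label{cH}
\cH(u)=\sA(1-z)+\sB(1-z^{-1})+\epsilon u\ln z,\qquad \sA z-\sB z^{-1}=\epsilon u,
\end{equation}
where the second equation determines $z=e^k>0$. The function $\cH$ is even and real analytic, so it suffices to consider $u>0$, where $z>1$. At $\epsilon=0$ it reduces to the known tracer rate function $(\sqrt\sA-\sqrt\sB)^2$ \cite{HSD,Saha}.

The expression \eqref{cH} is stationary in $z$, and $\sA'=-m$, $\sB'=1-m$. Hence
\begin{equation}\label{cHprime}
\cH'(u)=\epsilon\ln z+m(z-1)+(1-m)(1-z^{-1})>0 .
\end{equation}
The Maxwellian satisfies $um=g-\sA$ and $u(1-m)=\sB-g$. These identities give
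\begin{equation}\label{f}
f(u)\equiv u\cH'-\cH=g(u)\,\frac{(z-1)^2}{z},\qquad f'=u\,\cH'' .
\end{equation}
Differentiating the equation for $z$ and using the same identities, we find
\[
\big(\sA z+\sB z^{-1}\big)\frac{z'}z=\epsilon+mz+\frac{1-m}z=\frac gu\big(z-z^{-1}\big).
\]
Therefore
\begin{equation}\label{P}
\frac{f'}f=\frac{P_u(z)}{u(\sA z^2+\sB)},\qquad
P_u(z)=(g-u^2\sA)z^2+2gz+g-u^2\sB .
\end{equation}
The sign of $\cH''$ is thus the sign of a quadratic polynomial. Its leading coefficient is positive, because $\sA=\int_0^\infty t\,g(u+t)\,dt<g(u)/u^2$. So $P_u$ increases with $z>0$, while $z$ increases with $\epsilon$ at fixed $u$. The larger root of $P_u$ and the corresponding value of $\epsilon$ are
\begin{equation}\label{star}
z_*(u)=\frac{u\sqrt{g(\sA+\sB)-u^2\sA\sB}-g}{g-u^2\sA},\qquad
\epsilon_*(u)=\frac{\sA z_*-\sB/z_*}{u}.
\end{equation}
If $z_*\le0$, then $\cH''(u)>0$ for all $\epsilon$. If $z_*>0$, then $\cH''(u)$ has the sign of $\epsilon-\epsilon_*(u)$.

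In Appendix~\ref{app:unique} we prove that the set on which $z_*>0$ and $\epsilon_*>0$ is a half-line $(\hat u,\infty)$, that $\epsilon_*$ tends to zero at both ends, and that it has exactly one critical point $u_c$, a non-degenerate maximum. The critical packing fraction is therefore
\begin{equation}\label{etac}
\boxed{\;\eta_c=\frac1{1+\epsilon_c},\qquad \epsilon_c=\max_{u:\,z_*(u)>0}\epsilon_*(u)\in(0,\infty).\;}
\end{equation}
Evaluating Eq.~\eqref{star} by hand from tabulated Gaussian integrals gives $\epsilon_*\approx0.0165$, $0.0242$ and $0.0230$ at $u=2$, $2.3$ and $2.5$, so that $\eta_c\approx0.976$. No proof depends on these numbers.

\subsection{Singularities of the cumulant generating function}

The SCGF of the particle current is the even function
\begin{equation}\label{Fth}
F(\lambda)=\phi_0\max_u\big[\epsilon\lambda u-\cH(u)\big].
\end{equation}
By Eq.~\eqref{cHprime}, $\cH'$ is positive for $u>0$ and tends to infinity. Also $\cH''(0)=(1+\epsilon)^2/(2g(0))>0$. There are three cases.

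\begin{enumerate}
\item[(i)] For $\eta<\eta_c$, we have $\cH''>0$ everywhere. The rate function is strictly convex, and $F$ is real analytic on the whole line by the implicit function theorem.

\item[(ii)] For $\eta=\eta_c$, the only zeros of $\cH''$ are double zeros at $\pm u_c$. Hence $F$ is analytic except at $\pm\lambda_c$, where $\lambda_c=\cH'(u_c)/\epsilon_c$, and
\begin{equation}
F'(\lambda)-u_c/a\;\sim\;\text{const}\times\sgn(\lambda-\lambda_c)\,|\lambda-\lambda_c|^{1/3},\qquad\lambda\to\lambda_c .
\end{equation}

\item[(iii)] For $\eta>\eta_c$, we have $\cH''<0$ on exactly one interval $(u_1,u_2)$ of the positive axis, so \emph{the rate function is not convex}. For $\cH'(u_2)<\epsilon\lambda<\cH'(u_1)$ there are three stationary points. Two are local maxima, $u_<<u_1$ and $u_>>u_2$. The value at $u_>$ minus the value at $u_<$ has $\lambda$-derivative $\epsilon(u_>-u_<)>0$. It is negative at the lower end of the range, where $u_>$ is an inflection point, and positive at the upper end, where $u_<$ is. It therefore vanishes at exactly one $\lambda_c>0$. The function $F$ is analytic except at $\pm\lambda_c$, where \emph{the mean current $F'$ jumps} by $(u_>-u_<)/a$.
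\end{enumerate}

In case (iii), the Legendre transform of $F$ lies strictly below $H$ between the two coexisting currents. If the cost of a fluctuation were additive in time, the gas could attain this lower value by sustaining each current for part of the interval. The result shows that it cannot. The point-particle picture suggests why: a line with velocity between $u_<$ and $u_>$ can cross both parts of a broken segment, so the two periods are not independent.

\medskip\noindent
{\bf Remark:} The law of $Q$ depends only on the initial and final positions of the free particles. Brownian rods with diffusion constant $D$ at time $t$ thus have the law found here with $T=\sqrt{2Dt}$, in line with the correspondence in \cite{Saha,Jangid}. They undergo the same transition at the same $\eta_c$.

\section{Comparison with hydrodynamic theories}\label{sec:hydro}

\subsection{The flow equation of BFT}

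Consider a homogeneous state with continuous $\phi(v)$. Let $h(v)$ be continuous, with $\lambda h$ admissible for small $\lambda$, and write $F(\lambda)=F[\lambda h]$. In a hard-rod state with occupation function $\nu(v)$, define
\begin{equation}\label{uc}
u=\frac{\int\nu v\,dv}{a^{-1}+\int\nu\,dv},\qquad
c=\frac{\int\nu h\,dv}{a^{-1}+\int\nu\,dv},\qquad
j=\int\nu\,(v-u)\,h\,dv .
\end{equation}
The effective velocity has the sign of $v-u$, the dressed charge is $h^{\rm dr}=h-c$, and $j$ is the mean current. The flow equation of \cite{DM,MBHD} is $\partial_\lambda\ln\nu=\sgn(v^{\rm eff})\,h^{\rm dr}$. With $u_s,c_s,j_s$ evaluated in the state $\nu_s$, the BFT prediction reads
\begin{equation}\label{flow}
\nu_\lambda(v)=\phi(v)\exp\int_0^\lambda ds\,\sgn(v-u_s)\,[h(v)-c_s],\qquad
F_{\rm BFT}(\lambda)=\int_0^\lambda j_s\,ds .
\end{equation}

We prove in Appendix~\ref{app:flow} that Eq.~\eqref{flow} has a unique solution for small $\lambda$, and that
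\begin{equation}\label{flowerror}
\boxed{\;F(\lambda)-F_{\rm BFT}(\lambda)=\tfrac14\,\phi(u_0)\,\theta^2w^2\,\lambda^4+o(\lambda^4),\;}
\end{equation}
where
\begin{equation}\label{thetaw}
\theta=h(u_0)-c_0,\qquad
w=\frac{\int\phi(v)\,|v-u_0|\,[h(v)-c_0]\,dv}{a^{-1}+\int\phi\,dv}.
\end{equation}
Here $\theta$ is the dressed charge of the quasiparticle at rest, and $w=du_\lambda/d\lambda|_{\lambda=0}$ measures how fast the bias changes which quasiparticle is at rest. Taking the scaled cumulants $\kappa_r$ to be the derivatives of the SCGF at $\lambda=0$, we see that BFT gives the first three correctly and underestimates $\kappa_4$ by $6\phi(u_0)\theta^2w^2$.

The error comes from quasiparticles whose effective velocity changes sign along the flow. In the exact formula \eqref{F}, each velocity is weighted according to its direction relative to the final value of $u$. The flow retains the opposite weight that it accumulated earlier. The derivation of BFT assumes that correlations decay sufficiently fast near the time direction, and the authors of \cite{MBHD} left this assumption unverified for integrable models.

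For the thermal particle current, $u_0=0$, $\theta=1-\eta$ and $w=\sqrt{2/\pi}\,\eta(1-\eta)$. Expanding Eq.~\eqref{Fth} as in Appendix~\ref{app:flow}, we find
\begin{equation}\label{k4}
\begin{aligned}
\kappa_4&=\sqrt{2/\pi}\,\varrho(1-\eta)^3\left[1-4\eta+12\eta^2/\pi\right],\\
\kappa_4^{\rm BFT}&=\sqrt{2/\pi}\,\varrho(1-\eta)^3\left[1-4\eta+6\eta^2/\pi\right].
\end{aligned}
\end{equation}
The first line is the BMFT value of \cite{MMK}, which was compared there with simulations at $\eta=0.2$ and found to agree. At that density the second line is about $22\%$ smaller. Thus BMFT and the flow equation are inequivalent for hard rods at every density, and the microscopic dynamics follows BMFT. The flow equation also fails for the thermal energy current, for which $\theta=-\eta/2$ and $w=\sqrt{2/\pi}\,\eta(1-\eta/2)$.

\subsection{The variance in CBFHD}\label{sec:cb}

We finally consider the disagreement with CBFHD reported in \cite{MMK}. Unlike the rest of the paper, this subsection is a linearized calculation, and we do not estimate its error terms.

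In the thermal state, let $Y=N(0)$, and let $\bar Y$ be its average over the velocities at fixed initial positions. Then $\bar Y$ and $Y-\bar Y$ are uncorrelated, and
\begin{equation}\label{varY}
\Var Y=T\phi_0\langle|v|\rangle=\sqrt2\,\frac{T\phi_0}{\sqrt\pi},\qquad
\Var(Y-\bar Y)=\tfrac12T\phi_0\langle|v-v'|\rangle=\frac{T\phi_0}{\sqrt\pi},
\end{equation}
where $v,v'$ are independent Maxwellian velocities. CBFHD splits the motion of a quasiparticle into a drift at velocity $v/(1-\eta)$ and a noise. We compute the current due to each part.

Under the drift alone, quasiparticles of velocity $v$ reach the origin from an interval of length $|v|T/(1-\eta)$. In point-particle coordinates its length is $|v|T-a(1-\eta)\delta N$ to linear order, where $\delta N$ is the excess number of lines in the corresponding interval of length $|v|T$. Multiplying this change of length by $\phi_0g(v)\sgn v$ and integrating over $v$ gives $Q_{\rm drift}=Y-\eta\bar Y$.

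The noise displaces a quasiparticle by $-a$ times the centred net number of lines that overtake it. For the trajectories ending at the origin, the velocity average of this number is $Y-\bar Y$. Multiplying by the density $\varrho$ gives $Q_{\rm noise}=-\eta(Y-\bar Y)$.

Equation~\eqref{varY} now yields
\begin{align}
\Var Q_{\rm drift}+\Var Q_{\rm noise}&=\frac{T\phi_0}{\sqrt\pi}\Big[\sqrt2-(2\eta-\eta^2)(\sqrt2-1)+\eta^2\Big],\label{cb1}\\
2\Cov(Q_{\rm drift},Q_{\rm noise})&=-2\eta\,\frac{T\phi_0}{\sqrt\pi}.\label{cb2}
\end{align}
The first line is, term by term, the CBFHD variance of \cite{MMK}. The sum of the two lines is $T\sqrt{2/\pi}\,\phi_0(1-\eta)^2=TF''(0)$, the exact value. At this order the whole discrepancy therefore comes from treating the noise as independent of the initial state, although both are functions of the same lines.

\section{Conclusion}\label{sec:concl}

We have obtained the joint statistics of all conserved currents of the hard-rod gas at finite time and proved their large-deviation asymptotics with the prefactor. The BMFT rate function of \cite{MMK} follows as a special case. In thermal equilibrium it loses convexity at the packing fraction \eqref{etac}, above which the biased current undergoes a first-order transition. We have also shown that the flow equation of BFT is not exact for hard rods, and have computed its leading error.

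Our proofs concern a single observation time and states that are Poisson in point-particle coordinates. They do not cover local Gibbs states whose profile varies smoothly in rod coordinates. The mechanism behind Eq.~\eqref{flowerror} needs only a continuum of modes whose velocities depend on the state and pass through zero. We therefore expect a similar correction in other interacting integrable models, but have not proved this.

\appendix

\section{Details of the large-time asymptotics}\label{app:asym}

For any real $k$, Eq.~\eqref{K} can be rewritten as
\begin{equation}\label{tilt}
K_n(u)=e^{T(Ae^k+Be^{-k}-C)-kn}\;\mathrm{Prob}(P_+-P_-=n),
\end{equation}
where $P_\pm$ are independent Poisson variables with means $\mu_+=TA(u)e^k$ and $\mu_-=TB(u)e^{-k}$.

Let $q=n/T$ lie in a bounded set, take $k$ from Eq.~\eqref{kq}, and write $u=aq+r/T$ with $|r|\le a/2$. Since $A$ and $B$ are positive and continuously differentiable, $\mu_+-\mu_-=n+O(1)$ and $\mu_++\mu_-=T\Sigma+O(1)$, with $\Sigma$ bounded away from zero. The probability in \eqref{tilt} equals
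\[
\frac1{2\pi}\int_{-\pi}^\pi dt\,\exp\big[-(\mu_++\mu_-)(1-\cos t)+i(\mu_+-\mu_-)\sin t-int\big].
\]
Rescale $t$ by $T^{-1/2}$. Since $1-\cos t\ge2t^2/\pi^2$ on this range, dominated convergence shows that the integral is $(2\pi T\Sigma)^{-1/2}(1+o(1))$, uniformly. The same holds with $n+1$ in place of $n$. The exponent in \eqref{tilt} is $TG_\psi(q)-pr+o(1)$. Hence
\[
K_n(u)\sim\frac{e^{TG_\psi(q)-pr}}{\sqrt{2\pi T\Sigma}},\qquad K_{n+1}(u)\sim e^{-k}K_n(u).
\]
Substituting into Eq.~\eqref{exact} and integrating over $r$ gives the factor
\[
e^{ap/2}+\big(B'e^{-k}-A_0'\big)\frac{2\sinh(ap/2)}p .
\]
Since $2(B'e^{-k}-A_0')=M-p$, this proves Eq.~\eqref{sharp}.

For the tail bound, take $n\ge0$; the case $n<0$ is the same with $A,k$ exchanged with $B,-k$. We have $|A_0'|,|B'|\le\mathcal M$ and $C\ge0$, and for $u\ge0$ also $A\le\mathcal M$ and $B\le\mathcal M(1+u)$. For $n\ge1$ and $u\in[u_-,u_+]$ we have $0<Tu\le2an$. Choose $k>0$ with $k-2a\mathcal Me^{-k}\ge1$ and put $b=2\mathcal M\cosh k$. Equation~\eqref{tilt} then gives $K_n,K_{n+1}\le e^{bT-n}$, and Eq.~\eqref{exact} gives the first bound in \eqref{tail}. The single term $n=0$ is covered, for $T\ge1$, by increasing $b$. Inserting the same $k$ into Eq.~\eqref{G} gives the second bound.

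\section{Details of the derivation of the phase diagram}\label{app:unique}

We allow $\epsilon\ge0$ in Eqs.~\eqref{cH}--\eqref{P}. The function $f$ is positive and analytic on $(0,\infty)$, with $f(0^+)=0$. We will use the standard expansion $\sA=g(u)[u^{-2}-3u^{-4}+O(u^{-6})]$ for large $u$.

\subsection{The function $f$ takes each value at most three times}

We claim that, for each $y>0$, the function $f-y$ has at most three zeros in $(0,\infty)$, counted with multiplicity.

Define $\zeta(u)>1$ by $g(u)(\zeta-1)^2/\zeta=y$. Then
\[
f-y=g\,(z-\zeta)\Big(1-\frac1{z\zeta}\Big),\qquad
\sA\zeta-\frac\sB\zeta-\epsilon u=(\zeta-z)\Big(\sA+\frac{\sB}{z\zeta}\Big).
\]
The left side of the second identity equals $u(\zeta-\zeta^{-1})W$, with
\[
W(u)=\frac{\sA}u-\frac{1+\epsilon\zeta}{\zeta^2-1}.
\]
So $f-y$ and $W$ have the same zeros with the same multiplicities.

Put $\tau=(\zeta-1)/(\zeta+1)$. Using $(\sA/u)'=-g/u^2$ and $\zeta'=u\zeta\tau$, we find
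\[
W'=\frac g{u^2}\Big(\frac U{2y}-1\Big),\qquad U=u^3\tau\big[1-\tau^2+\epsilon(1+\tau^2)\big].
\]
Let $t=u^2/2$ and $x=\tau^2/(1-\tau^2)=y/(4g)$, so that $x$ is a constant multiple of $e^t$. With $\gamma=2\epsilon/(1+\epsilon)$ and $\beta=2-3\gamma$, the function $U$ is a constant times $t^{3/2}x^{1/2}(1+x)^{-3/2}(1+\gamma x)$. Hence
\[
\frac{d\ln U}{dt}=\frac3{2t}-\frac{\beta x-1}{2(1+x)(1+\gamma x)} .
\]
A zero of this expression requires $\beta x>1$, so in particular $\beta>0$, and
\[
\frac t3=\frac{(1+x)(1+\gamma x)}{\beta x-1}
=\frac\gamma\beta\,x+\text{const}+\frac{(1+1/\beta)(1+\gamma/\beta)}{\beta x-1}.
\]
On the half-line $\beta x>1$, both $x$ and $1/(\beta x-1)$ have positive second derivative in $t$. Thus $U'$ has at most two zeros, counted with multiplicity. By Rolle's theorem $W'$ has at most three. Since $W\to0$ as $u\to\infty$, Rolle's theorem also shows that $W$ has no more zeros than $W'$. This proves the claim.

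\subsection{Uniqueness of the critical point}

Suppose that $f'$ has a multiple zero at $\tilde u$. By the claim, $f-f(\tilde u)$ has a zero of order exactly three there and no other zero. It is negative near $u=0$, so
\begin{equation}\label{third}
f'(\tilde u)=f''(\tilde u)=0\quad\Longrightarrow\quad f'''(\tilde u)>0 .
\end{equation}

First take $\epsilon=0$. Then $z=\sqrt{\sB/\sA}$ and $f\le gz\to0$ as $u\to\infty$. A multiple zero of $f'$ is impossible, because by \eqref{third} $f$ would rise through the level $f(\tilde u)$ and later return to it, giving a fourth zero. A local minimum is also impossible, because it gives a double zero and one more zero on each side. So $f'$ has exactly one zero $\hat u$, and $f'<0$ precisely for $u>\hat u$. By Eq.~\eqref{P}, $f'(u)<0$ at $\epsilon=0$ is equivalent to $z_*(u)>\sqrt{\sB/\sA}$, that is, to $z_*>0$ and $\epsilon_*>0$. These conditions therefore hold precisely on $(\hat u,\infty)$, and $\epsilon_*(\hat u)=0$.

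Next, $P_u(z_*)=0$ implies $(g-u^2\sA)z_*^2\le u^2\sB$. Hence $z_*=O(u^{5/2}g^{-1/2})$ for large $u$, and $\epsilon_*\le\sA z_*/u\to0$. Thus $\epsilon_*$ attains a positive maximum.

Finally, for $u>\hat u$ the quantity $P_u(z)$ has a positive derivative in $\epsilon$. So $f'$ equals $\epsilon-\epsilon_*(u)$ times a positive analytic function. A critical point $\tilde u$ of $\epsilon_*$ is then a multiple zero of $f'$ at $\epsilon=\epsilon_*(\tilde u)$, and Eq.~\eqref{third} gives $\epsilon_*''(\tilde u)<0$. Every critical point of $\epsilon_*$ on $(\hat u,\infty)$ is therefore a non-degenerate maximum, and so there is exactly one.

\section{Derivation of Eqs.~\eqref{flowerror} and \eqref{k4}}\label{app:flow}

\subsection{Solution of the flow equation}

Equations \eqref{uc} and \eqref{flow} form a fixed-point problem for the continuous path $(u_s,c_s)$. Consider two paths near $(u_0,c_0)$. Their sign functions at parameter $s$ differ only on a velocity interval of length $|\delta u_s|$, on which $\phi$ and $h$ are bounded. Together with Eq.~\eqref{adm}, this bounds the difference of the resulting values of $(u_\lambda,c_\lambda)$ by a constant times $|\int_0^\lambda(|\delta u_s|+|\delta c_s|)\,ds|$. The map is thus a contraction for small $\lambda$ and has a unique fixed point. By dominated convergence, $u_\lambda$ and $c_\lambda$ are continuously differentiable. They satisfy
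\begin{equation}\label{ident}
\int\nu_\lambda(v-u_\lambda)\,dv=\frac{u_\lambda}a,\qquad
\int\nu_\lambda(h-c_\lambda)\,dv=\frac{c_\lambda}a .
\end{equation}
Differentiating the first identity gives $u_0'=w$.

\subsection{The exact SCGF near $\lambda=0$}

Write $\sigma_u(v)=\sgn(v-u)$ and $\tilde\nu=\phi\,e^{\sigma_u(\lambda h+k)}$. Equation~\eqref{F} reads $F(\lambda)=\max_u\min_k\Psi$, where
\[
\Psi(u,k,\lambda)=\int|v-u|\,(\tilde\nu-\phi)\,dv-\frac{ku}a .
\]
This function is twice continuously differentiable for small $\lambda$, with
\begin{gather*}
\Psi_k=\int\tilde\nu(v-u)\,dv-\frac ua,\qquad
\Psi_\lambda=\int\tilde\nu(v-u)h\,dv,\qquad
\Psi_u=-\int\sigma_u(\tilde\nu-\phi)\,dv-\frac ka,\\
\Psi_{uk}=-\frac1a-\int\tilde\nu\,dv,\qquad
\Psi_{u\lambda}=-\int\tilde\nu h\,dv,\qquad
\Psi_{uu}=2\phi(u)\big[\cosh(\lambda h(u)+k)-1\big].
\end{gather*}

At $\lambda=0$ we have $\min_k\Psi\le0$, with equality only if the minimizer is $k=0$, that is, only at $u=u_0$. By continuity and Eq.~\eqref{tail}, the optimal point therefore tends to $(u_0,0)$ as $\lambda\to0$. The Hessian in $(u,k)$ at this point has determinant $-\Psi_{uk}^2\ne0$. Hence, for small $\lambda$, the optimal point is the unique nearby stationary point, and for $(u,k)$ near $(u_0,0)$,
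\begin{equation}\label{near}
\Psi(u,k,\lambda)-F(\lambda)=O\big(\Psi_u^2+\Psi_k^2\big).
\end{equation}

\subsection{Comparison along the flow}

We now evaluate $\Psi$ and its derivatives at $u=u_\lambda$ and $k=-\int_0^\lambda c_s\,ds$. Then
\[
\ln\frac{\tilde\nu}{\nu_\lambda}=\int_0^\lambda ds\,(\sigma_{u_\lambda}-\sigma_{u_s})(h-c_s).
\]
The difference $\delta\nu=\tilde\nu-\nu_\lambda$ thus vanishes outside an interval of length $O(\lambda)$ around $u_0$. Inside it, uniformly,
\[
\delta\nu=\phi(u_0)\,\theta\int_0^\lambda ds\,(\sigma_{u_\lambda}-\sigma_{u_s})+o(\lambda).
\]
We have
\[
\int(\sigma_{u_\lambda}-\sigma_{u_s})\,dv=-2(u_\lambda-u_s),\qquad
\int(v-u_\lambda)(\sigma_{u_\lambda}-\sigma_{u_s})\,dv=(u_\lambda-u_s)^2,
\]
and $u_\lambda-u_s=w(\lambda-s)+o(\lambda)$. With $\Gamma=\phi(u_0)\theta^2$, it follows that
\begin{align}
\int\delta\nu\,(h-c_\lambda)\,dv&=-\Gamma w\lambda^2+o(\lambda^2),\label{m0}\\
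\int\delta\nu\,(v-u_\lambda)(h-c_\lambda)\,dv&=\tfrac13\Gamma w^2\lambda^3+o(\lambda^3).\label{m1}
\end{align}

The first identity in \eqref{ident} gives $\Psi_k=\int\delta\nu\,(v-u_\lambda)\,dv=O(\lambda^3)$. The second, together with Eq.~\eqref{m0} and $\Psi_{uu}=\Gamma\lambda^2+o(\lambda^2)$, gives
\[
\frac{d\Psi_u}{d\lambda}=\Psi_{uu}u_\lambda'-c_\lambda\Psi_{uk}+\Psi_{u\lambda}
=\Psi_{uu}u_\lambda'-\int\delta\nu\,(h-c_\lambda)\,dv=2\Gamma w\lambda^2+o(\lambda^2).
\]
Thus $\Psi_u=\frac23\Gamma w\lambda^3+o(\lambda^3)$, and Eq.~\eqref{near} shows that $\Psi=F+O(\lambda^6)$ along the flow. On the other hand, by Eq.~\eqref{m1},
\begin{align*}
\frac d{d\lambda}\big(\Psi-F_{\rm BFT}\big)&=\Psi_uu_\lambda'-c_\lambda\Psi_k+\Psi_\lambda-j_\lambda\\
&=\Psi_uu_\lambda'+\int\delta\nu\,(v-u_\lambda)(h-c_\lambda)\,dv=\Gamma w^2\lambda^3+o(\lambda^3).
\end{align*}
Integrating from $\lambda=0$ proves Eq.~\eqref{flowerror}.

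\subsection{The thermal fourth cumulant}

Write $g_0=g(0)$. Since $\sA+\sB=2g_0+g_0u^2+O(u^4)$ and $\sB-\sA=u$, Eq.~\eqref{cH} gives
\[
\cH(u)=g_0\mu^2u^2-\Big(\frac{g_0\mu^2}2+\frac{g_0\mu^4}{12}-\frac{\mu^3}6\Big)u^4+O(u^6),\qquad \mu=\frac1{2g_0\eta}.
\]
The maximizer in Eq.~\eqref{Fth} satisfies $\mu u=(1-\eta)\lambda+O(\lambda^3)$. Hence $\kappa_2=2g_0\phi_0(1-\eta)^2$ and $\kappa_4=2g_0\phi_0(1-\eta)^4(1-4\eta+24g_0^2\eta^2)$, which is the first line of Eq.~\eqref{k4}. Subtracting $6\phi_0g_0\theta^2w^2$ gives the second.

\end{document}
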